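\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\keel}{keel}
\DeclareMathOperator{\nmc}{nmc}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\title{A Short Proof of the Bounds for the\\ Parametric Degree of a Rational Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schicho showed that the parametric degree of a rational surface over a perfect
field lies between $3\level+\keel$ and twice this number. His proof rests on
the theorems of Manin and Iskovskikh about the non-rationality of minimal
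surfaces. We give a short proof which needs only textbook facts. The place of
those theorems is taken by the observation that the root system $D_4$ is not
contained in any root system $A_n$.
\end{abstract}

\section*{Introduction}

A rational surface $S$ has many proper parametrizations. The least of their
degrees, the parametric degree, may drop when the ground field is extended.
Schicho \cite{Schicho} proved that it is nevertheless controlled by two numbers
which do not depend on the field: over every perfect field, one has
\[ 3\level(S)+\keel(S)\le\pdeg(S)\le 6\level(S)+2\keel(S). \]
These invariants are studied further in \cite{HS,Lubbes}, but we know of no
other proof of the bounds.

The lower bound is easy. For the upper bound, \cite{Schicho} constructs a chain
of adjoint surfaces, determines how it can end, and goes through the list of
minimal surfaces. The decisive input is that a minimal Del Pezzo surface or
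conic bundle with $K^2\le 4$ is not rational over the ground field. It is
assembled from six results in the papers \cite{Manin67,Isk67,Isk70,Isk72} of
Manin and Iskovskikh. Today one usually derives it from the classification of
Sarkisov links \cite{Isk96}; see also \cite{Yamasaki} for conic bundles.
Manin's cohomological invariant does not suffice, because some of these
surfaces are stably rational \cite{BCSS}.

In this paper, the decisive input is proved in a few lines, for all values of
$K^2$ and both types of surfaces at once (Theorem~\ref{thm:root}). If
$K^2\le4$, then the classes orthogonal to all divisors defined over the ground
field contain a root system $D_4$. A parametrization would embed it into the
system $A_n$ of differences of exceptional classes over the plane, and this is
impossible. The rest of the proof becomes shorter, too. The adjoint chain is
replaced by the contraction directed by a single class, and all
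parametrizations come from one lemma. We need no list of minimal surfaces over
the ground field and no points in general position, so finite fields require
no extra care.

From \cite{Schicho} we take the definitions, the idea for the lower bound, and
the plan of parametrizing a minimal model by projections; none of its results
is assumed. Section~\ref{sec:model} is a self-contained version of standard
arguments from the minimal model theory of surfaces (see \cite{Isk79,Reid}).
The root systems in Picard lattices are classical \cite{Cubic,KST}, and
non-embeddability into a diagonal lattice is a familiar obstruction in
four-dimensional topology since \cite{Donaldson}. To our knowledge, the proof
of Theorem~\ref{thm:root} is new.

\section{Parametric Degree}

The ground field $\KK$ is perfect, and $\overline\KK$ is its algebraic closure.
Surfaces are projective and geometrically integral. Maps, divisors and linear
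systems are defined over $\KK$ unless we say otherwise. In particular, a
surface is called rational iff it is birational to $\PP^2$ over $\KK$.

We fix a rational surface $S\subset\PP^r$, possibly singular. A proper
parametrization is a birational map $\PP^2\dashrightarrow S$. It is given by
forms without common factor, all of the same degree, and this is the degree of
the parametrization. The minimum of these degrees is the {\em parametric
degree} $\pdeg(S)$.

\section{Preliminaries}

Let $Y$ be a nonsingular rational surface with canonical class $K=K_Y$, and let
$\overline Y$ be its extension to $\overline\KK$. By a curve on $Y$ we mean an
irreducible curve on $\overline Y$; a prime divisor is the sum of the
conjugates of a curve. A class, possibly with real coefficients, is nef iff its
product with every curve is nonnegative. We call a $(-1)$-curve
{\em contractible} iff it meets none of its other conjugates.

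The following textbook facts are all that we assume
(see \cite{Badescu,Harris,Poonen}).

\begin{itemize}
\item The group $\Pic(\overline Y)$ is free of rank $10-K^2$. The product of
two nonzero nef classes is positive, unless they are proportional and have
square zero (Hodge index theorem). For a morphism onto a curve with connected
fibers, a divisor supported in one fiber has negative square, unless it is a
rational multiple of this fiber (Zariski's lemma).

\item If $(K-D)A<0$ for some nef $A$, then $h^0(D)\ge 1+D(D-K)/2$
(Riemann--Roch). Hence a class $D$ with $D^2>0$ and $DA>0$ has an effective
positive multiple.

\item An effective divisor $C$ satisfies $\chi(\mathcal O_C)=-C(C+K)/2$ (genus
formula). Hence a curve with $C^2<0$ and $CK<0$ is a $(-1)$-curve.

\item A contractible curve can be blown down together with its conjugates, and
birational morphisms of nonsingular surfaces are compositions of such maps.
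Every birational map of nonsingular surfaces is resolved by two birational
morphisms from a third nonsingular surface.

\item For a birational morphism $g:Z\to Y$ of nonsingular surfaces, $g^*$
preserves products, and $g^*(D)D'=Dg_*(D')$. The map $g_*$ preserves
effectivity and nefness and does not decrease squares. We have $g_*K_Z=K_Y$,
and $K_Z-g^*K_Y$ is effective. If $E\ge0$ and $g_*E=0$, then
$|g^*D+E|=g^*|D|+E$.

\item Either $\overline Y\cong\PP^2$, or there is a birational morphism from
$\overline Y$ onto a ruled surface $\FF_n$. The surfaces $\FF_n$ are the
surfaces over $\overline\KK$ with a morphism to $\PP^1$ all of whose fibers are
smooth rational curves. They have $K^2=8$.

\item A projective variety which receives a rational map from $\PP^2$ has a
$\KK$-point (Nishimura's lemma). Since $Y$ has a $\KK$-point, $\Pic(Y)$ is the
group of Galois invariant classes in $\Pic(\overline Y)$.

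\item An irreducible curve spanning $\PP^m$ has degree at least $m$, and a
surface spanning $\PP^m$ has degree at least $m-1$.
\end{itemize}

For an effective class $D$, the number $\nmc(D)$ is read off from the image of
the rational map given by $|D|$. It is $0$ for a point, $m$ for a curve of
degree $m$, and $1$ for a surface.

\section{Level and Keel}

We fix a resolution of singularities $X\to S$; any one will do. Let
$H\in\Pic(X)$ be the pullback of the hyperplane class. It is nef, and $H^2>0$.
Following \cite{Schicho}, we set
\[ \level(S):=\sup\{\,p/q \mid q>0,\ qH+pK_X\text{ is effective}\,\}. \]
If this supremum is attained, then $\keel(S)$ is the supremum of
$\nmc(qH+pK_X)/q$ over the pairs $(p,q)$ which attain it. Otherwise
$\keel(S):=0$.

Consider a proper parametrization of degree $d$. We resolve the induced map
$\PP^2\dashrightarrow X$ by birational morphisms $h:Z\to\PP^2$ and $g:Z\to X$.
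The hyperplane sections of $S$ pull back to a system without base points on
$Z$, and its pushforward to the plane is spanned by the parametrizing forms.
If $L$ is the class of lines, we therefore have
\begin{equation}\label{eq:deg}
h_*g^*H=dL .
\end{equation}
A class $P$ on a nonsingular surface is called {\em parametrizing} iff $|P|$
contains a net which defines a birational map to $\PP^2$.

\begin{lemma}\label{lem:deg}
Let $\mu:X\to Y$ be a birational morphism onto a nonsingular surface, and let
$P\in\Pic(Y)$ be parametrizing. Then $\pdeg(S)\le P\mu_*(H)$.
\end{lemma}

\begin{proof}
The net gives a proper parametrization of $S$. With $d,g,h$ as above, the class
$g^*\mu^*P-h^*L$ is effective. As $g^*H$ is nef, we get
$d=h^*(L)g^*(H)\le g^*\mu^*(P)g^*(H)=P\mu_*(H)$.
\end{proof}

\section{The Lower Bound}

The lower bound is obtained by looking at the adjoint systems in the parameter
plane.

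\begin{theorem}\label{thm:lower}
We have $\level(S)>0$ and $3\level(S)+\keel(S)\le\pdeg(S)$.
\end{theorem}

\begin{proof}
For small rational $t>0$, the class $H+tK_X$ has positive square and positive
product with $H$. So it has an effective multiple, and the level is positive.

Let $d,g,h$ be as in \eqref{eq:deg}, and let $qH+pK_X$ be effective, with
$p,q>0$. We pull its divisors back to $Z$, add the fixed effective divisor
$p(K_Z-g^*K_X)$, and push forward to $\PP^2$. The result is a linear system of
plane curves of degree $qd-3p$ which defines the same rational map as
$|qH+pK_X|$. If the image of this map is a curve of degree $m$, then a general
member has at least $m$ components over $\overline\KK$. If the image is a
surface, then $qd-3p\ge1$. So in every case
\[ 0\le\nmc(qH+pK_X)\le qd-3p . \]
This gives $\level(S)\le d/3$ and $\keel(S)\le d-3\level(S)$.
\end{proof}

\section{The Adjoint Model}\label{sec:model}

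Let $\lambda:=\level(S)$, a positive real number. Starting with $X$, we blow
down a contractible curve and its conjugates as long as there is one whose
product with the image of $H+\lambda K_X$ is at most zero. The Picard rank
drops in each step, so we arrive at a birational morphism $\mu:X\to Y$. We call
$Y$ an {\em adjoint model}, and we write
\[ K:=K_Y,\qquad H_Y:=\mu_*H,\qquad N:=H_Y+\lambda K . \]
The class $H_Y$ is nef with $H_Y^2>0$. By construction, $NC>0$ for every
contractible curve $C$ on $Y$.

If $p/q\ge\lambda$, then the image of $qH+pK_X$ also has product at most zero
with the curves contracted in each step. So it is the pullback of its
pushforward plus a nonnegative multiple of the contracted divisor. It follows
that
\begin{equation}\label{eq:same}
|qH+pK_X|=\mu^*|qH_Y+pK|+\text{a fixed divisor}\qquad(p/q\ge\lambda).
\end{equation}

\begin{lemma}\label{lem:nef}
The class $N$ is nef, and $N^2=0$.
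\end{lemma}

\begin{proof}
By the definition of $\lambda$, the class $N$ is a limit of positive multiples
of effective classes. So its product with any nef class is nonnegative. Assume
that $NC<0$ for a curve $C$. Then $C$ is not nef, hence $C^2<0$. Also $CK<0$,
because $H_Y$ is nef. Thus $C$ is a $(-1)$-curve. It is not contractible, so it
meets a conjugate $C'\ne C$. But then $C+C'$ is nef and $N(C+C')<0$, a
contradiction.

Hence $N$ is nef and $N^2\ge0$. If $N^2>0$, then $H_Y+tK$ has positive square
and positive product with $N$ for some rational $t>\lambda$. So it has an
effective multiple, and by \eqref{eq:same} the level is at least $t$, which is
false.
\end{proof}

\begin{lemma}\label{lem:pencil}
Assume that $N\ne0$. Then there is a morphism $\pi:Y\to\PP^1$ with connected
fibers, whose fiber class $F$ satisfies $FK=-2$ and $N=cF$ with
$0<c\le\keel(S)$.
\end{lemma}

\begin{proof}
By the Hodge index theorem $NH_Y>0$, so $N^2=0$ gives $NK<0$. There are
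infinitely many $q>0$ such that
$\epsilon:=\lceil q\lambda\rceil-q\lambda\le1/3$, because the multiples of
$\lambda$ are periodic or dense modulo $1$. For such $q$, the class
$D:=qN+\epsilon K$ is integral, and $(K-D)N=(1-\epsilon)KN<0$. Riemann--Roch
gives
\[ h^0(D)\ge 1+\tfrac12q(1-2\epsilon)(-NK)-\tfrac12\epsilon(1-\epsilon)K^2 , \]
so we can choose $q$ with $h^0(D)\ge2$. Then $0\le DN=\epsilon KN$, hence
$\epsilon=0$. In particular, $\lambda$ is rational.

The moving part $M$ of $|D|$ is nef and nonzero, and $0\le MN\le DN=0$. So $M$
is proportional to $N$, and $M^2=0$. Therefore $|M|$ has no base points and
maps $Y$ onto a curve. Let $\pi:Y\to B$ be the Stein factorization. As $Y$ is
rational, the curve $B$ has genus zero and a $\KK$-point, so $B\cong\PP^1$. Now
$N=cF$ for some rational $c>0$. The generic fiber has $h^0(\mathcal O)=1$,
hence $-FK=2\chi(\mathcal O_F)\le2$. This number is even and positive, so
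$FK=-2$.

Finally, if $q\lambda$ and $qc$ are integers, then $|qN|=|qcF|$ maps $Y$ onto a
rational normal curve of degree $qc$. By \eqref{eq:same}, we get
$\keel(S)\ge c$.
\end{proof}

We call a morphism $\pi:Y\to\PP^1$ a {\em minimal conic bundle} iff each of its
geometric fibers is either a smooth rational curve or the sum of two conjugate
$(-1)$-curves with product $1$.

\begin{theorem}\label{thm:model}
The adjoint model is of one of the following types. \\
a) $\Pic(Y)$ has rank one, and $H_Y=-\lambda K$. \\
b) $Y$ is a minimal conic bundle with fiber class $F$, and
$H_Y=-\lambda K+cF$ with $0\le c\le\keel(S)$.
\end{theorem}

\begin{proof}
If $N\ne0$, we take $\pi$ and $c$ from Lemma~\ref{lem:pencil}. Curves in fibers
are orthogonal to $N$, so they are not contractible.

If $N=0$, then $Y$ has no contractible curves at all. Either (a) holds, or we
can embed $Y$ by a very ample class which is not proportional to $K$. The
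embedded surface is its own adjoint model, and the class which now plays the
role of $N$ is nonzero. So Lemma~\ref{lem:pencil} gives a morphism $\pi$ again,
and we set $c:=0$.

It remains to describe the fibers of $\pi$. If a fiber is $mC$ for a curve $C$,
then $C^2=0$ and $CK=-2/m$. By the genus formula, $m=1$ and $C$ is smooth and
rational. In a reducible fiber, all components have negative square, and one of
them, say $C$, has $CK<0$. This $(-1)$-curve is not contractible, so it meets a
conjugate $C'\neq C$, which must lie in the same fiber. Then $(C+C')^2\ge0$. By
Zariski's lemma, $CC'=1$ and the fiber is a multiple of $C+C'$. Since $FK=-2$,
it is equal to $C+C'$.
\end{proof}

\section{The Root Obstruction}

The statement below is due to Segre, Manin and Iskovskikh. Its proof compares
two sets of classes of square $-2$, one coming from a ruling and one from a
parametrization.

\begin{theorem}\label{thm:root}
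Let $Y$ be a nonsingular rational surface which has Picard rank one or is a
minimal conic bundle. Then $K^2\ge5$.
\end{theorem}

\begin{proof}
Assume that $s:=8-K^2\ge4$. We choose a birational morphism
$\overline Y\to\FF_n$; for a conic bundle, we do so by blowing down one
component of each reducible fiber. Let $F$ be the pullback of the fiber class,
and let $e_1,\dots,e_s$ be the total transforms of the exceptional curves.
These classes are pairwise orthogonal, with $F^2=0$, $FK=-2$ and
$e_i^2=e_iK=-1$. We have
\begin{equation}\label{eq:half}
2De_i=DF\qquad\text{for all }D\in\Pic(Y)\text{ and all }i .
\end{equation}
In rank one, this is true because it is true for $D=K$. For a conic bundle, it
is true because $e_i$ and $F-e_i$ are conjugate. Hence the four classes
\[ \alpha_1=e_1-e_2,\quad \alpha_2=F-e_1-e_2,\quad \alpha_3=e_3-e_4,\quad
   \beta=e_2-e_3 \]
are orthogonal to $\Pic(Y)$. They have square $-2$, the $\alpha_i$ are pairwise
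orthogonal, and $\beta\alpha_i=1$ for $i=1,2,3$.

As $Y$ is rational, there are birational morphisms $g:Z\to Y$ and
$h:Z\to\PP^2$ over $\KK$, with $Z$ nonsingular. The group $\Pic(\overline Z)$
has an orthogonal basis consisting of $h^*L$ and exceptional classes
$E_1,\dots,E_m$, with $E_j^2=-1$ and $K_Z=-3h^*L+\sum E_j$. Let $\gamma$ be one
of our four classes. Since $g_*h^*L$ and $g_*K_Z$ lie in $\Pic(Y)$, the class
$g^*\gamma$ is orthogonal to $h^*L$ and to $K_Z$. So $g^*\gamma=\sum a_jE_j$
with $\sum a_j=0$ and $\sum a_j^2=2$. In other words,
\[ g^*\gamma=E_j-E_k \qquad\text{for some pair }\{j,k\}. \]
Two such differences are orthogonal iff their pairs are disjoint. Thus the
pairs of $\alpha_1,\alpha_2,\alpha_3$ are mutually disjoint, and the pair of
$\beta$ meets all three. A set with two elements cannot do this.
\end{proof}

\begin{remark}
The classes $\pm(e_i-e_j)$ and $\pm(F-e_i-e_j)$, for $i\neq j$, form a root
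system $D_s$. For $s=2,3$ it is $A_1+A_1$ and $A_3$. This is why the
obstruction disappears exactly at $K^2=5$.
\end{remark}

\section{The Upper Bound}

By Lemma~\ref{lem:deg}, we only have to find a small parametrizing class on the
adjoint model. We use the classical method of projecting a surface of minimal
degree from its points.

\begin{lemma}\label{lem:par}
Let $P$ be a nef class on a nonsingular rational surface, with $P^2>0$ and
$P(P+K)=-2$. Then $P$ is parametrizing.
\end{lemma}

\begin{proof}
Since $(K-P)P<0$, Riemann--Roch gives $m:=\dim|P|\ge P^2+1$. Let
$T\subset\PP^m$ be the image of the map $\phi$ given by $|P|$. After blowing up
base points, we can write the pullback of $P$ as a fixed part plus a class $M$
without base points. As $P$ and $M$ are nef, we have $M^2\le PM\le P^2\le m-1$.
If $T$ were a curve, then $M$ would be a sum of $\deg T\ge m$ fibers over the
normalization of $T$. Each fiber is nef, so it has positive product with $P$,
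and we would get $PM\ge m$. Hence $T$ is a surface, and
$\deg\phi\cdot\deg T=M^2\le m-1$. It follows that $\phi$ is birational and
$\deg T=m-1$.

Assume that $m>2$. We claim that $T$ has a $\KK$-point $w$ such that $T$ is not
a cone with vertex $w$. If $T$ is not a cone with a vertex over $\KK$, any
$\KK$-point will do, and one exists by Nishimura's lemma. Otherwise the base
curve of the cone has a $\KK$-point, by the same lemma. So $T$ contains a line
over $\KK$ through the vertex, and we take another $\KK$-point $w$ on this
line. It is not a vertex, since a surface with two vertices is a plane.

The projection $\psi$ from $w$ maps $T$ onto a surface $T'$ spanning
$\PP^{m-1}$, and $\deg\psi\cdot\deg T'\le\deg T-1=m-2$. So $\psi$ is birational
and $\deg T'=m-2$. Repeating this step, we reach $\PP^2$. The composition of
$\phi$ with these projections is given by a net in $|P|$.
\end{proof}

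\begin{theorem}\label{thm:upper}
We have $\pdeg(S)\le6\level(S)+2\keel(S)$.
\end{theorem}

\begin{proof}
Let $Y$ be an adjoint model as in Theorem~\ref{thm:model}, where we set $c:=0$
for type (a). It suffices to find a parametrizing class whose product with
$H_Y$ is at most $6\lambda+2c$. Let $\delta:=K^2$. By Theorem~\ref{thm:root},
we have $\delta\ge5$.

\medskip
Case 1: $\delta\ge8$. Then $\overline Y$ is $\PP^2$ or $\FF_n$. On $\PP^2$, we
take $P:=-K/3$ and get $PH_Y=3\lambda$. On $\FF_0$, we take $P:=-K/2$ and get
$PH_Y=4\lambda+c$. If $n\ge1$, then the negative section $C$ is Galois
invariant. So $Y$ is of type (b), and $-K=2C+(n+2)F$. We take $P:=C+nF$. As
$H_Y$ is nef,
\[ PH_Y\le(P+C)H_Y=(-K-2F)(-\lambda K+cF)=4\lambda+2c . \]
Each of these classes $P$ is Galois invariant and satisfies the assumptions of
Lemma~\ref{lem:par}.

\medskip
Case 2: $\delta\le7$, and $Y$ is of type (a). Since $\delta$ is squarefree, the
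nef class $-K$ generates $\Pic(Y)$. So all members of $|-K|$ are prime, and two
distinct members have no curve in common. Riemann--Roch gives
$h^0(-K)\ge\delta+1$. Let $y$ be a $\KK$-point of $Y$. Multiplicity at least
$3$ at $y$ means six linear conditions. If $\delta=7$, then two distinct
members satisfy them, and their product is at least $9>\delta$. Therefore
$\delta\le6$.

Let $\sigma:Y'\to Y$ be the blowup of $y$, with exceptional curve $E$, and let
$P:=-\sigma^*K-2E$. Multiplicity at least $2$ means three conditions, so
$h^0(P)\ge\delta-2\ge3$. Two distinct members of $|P|$ have no common curve
except possibly $E$, and $PE=2$. Hence $P$ is nef. Moreover, $P^2=\delta-4>0$
and $P(P+K_{Y'})=-PE=-2$. By Lemma~\ref{lem:par}, the class $P$ is
parametrizing. Then so is $\sigma_*P=-K$, and $-KH_Y=\delta\lambda\le6\lambda$.

\medskip
Case 3: $\delta\le7$, and $Y$ is of type (b). We take $P:=-K-F$. Then
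\[ P^2=\delta-4>0,\qquad P(P+K)=-PF=-2,\qquad
   PH_Y=(\delta-2)\lambda+2c . \]
By Lemma~\ref{lem:par}, it remains to show that $P$ is nef. Since $(K-P)F<0$,
Riemann--Roch gives $h^0(P)\ge\delta-2\ge3$. Assume that $PC<0$ for a prime
divisor $C$, which is then fixed in $|P|$.

The two components of a reducible fiber are conjugate. This has two
consequences. First, every effective divisor orthogonal to $F$ is a sum of
whole fibers, so $CF>0$. Second, $CF$ is even, because there are $8-\delta>0$
reducible fibers. As $P-C$ is effective and $PF=2$, we get $CF=2$ and $P-C=bF$,
where $b+1=h^0(bF)=h^0(P)\ge3$. Thus $C+K=-(b+1)F$, and the genus formula gives
$\chi(\mathcal O_C)=b+1\ge3$. On the other hand, $C$ is reduced over
$\overline\KK$, and it has at most two components, since each of them meets
$F$. So $\chi(\mathcal O_C)\le h^0(\mathcal O_C)\le2$, a contradiction.
\end{proof}

\begin{remark}
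For positive keel, \cite{Schicho} has the finer bound
$4\level(S)+2\keel(S)$. It also follows from our proof. Indeed, positive keel
implies $N\ne0$ by \eqref{eq:same}, so $Y$ is of type (b), and we only have to
exclude $\delta=7$ in Case~3. There the class $Q:=-K-2F$ has $h^0(Q)\ge2$ and
$Q^2=-1$, so $QC<0$ for some prime divisor $C$. As before, we get $CF=2$ and
$Q-C=bF$ with $b\ge1$, hence the contradiction $\chi(\mathcal O_C)=b+2\ge3$.
\end{remark}

\begin{example}
Both bounds can be attained. The plane has level $1/3$, keel $0$ and parametric
degree $1$. Now let $S\subset\PP^6$ be a rational Del Pezzo surface of degree
$6$ and Picard rank one; see \cite[Section~2]{Vikulova} for one over
$\mathbb{Q}$. Then $H=-K$, so the level is $1$ and the keel is $0$. By
\eqref{eq:deg}, the degree of any proper parametrization is the product of $-K$
with a class in $\Pic(S)=\mathbb{Z}K$. Hence $\pdeg(S)=6$.
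\end{example}

Theorems~\ref{thm:lower} and \ref{thm:upper} together give the main result of
\cite{Schicho}.

\begin{theorem}
Every rational surface $S\subset\PP^r$ over a perfect field satisfies
\[ 3\level(S)+\keel(S)\le\pdeg(S)\le6\level(S)+2\keel(S). \]
\end{theorem}

\end{document}
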